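\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\Norm}[1]{\Big\Vert#1\Big\Vert}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}

\title{Isomorphisms of combinatorial Banach spaces}
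\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B03, 46B15, 46B45, 03E05}
\keywords{regular families, combinatorial spaces, isomorphic rigidity, Schreier families}

\begin{document}

\begin{abstract}
We prove that the combinatorial space of a regular family is isomorphic to a Schreier space only when the two norms are equivalent, that is, only when the formal identity is an isomorphism. This holds at every countable order; from order $\omega^2$ on, we assume a standard choice of the sequences defining the Schreier families. The same rigidity holds for every regular family of rank less than $\omega^\omega$ which satisfies a doubling condition, and we show that it can fail at rank $\omega^\omega$. The scalars may be real or complex.
\end{abstract}

\maketitle

\section{Introduction}

The Banach--Stone theorem recovers a compact space $K$ from the isometric type of $C(K)$, but the isomorphic type retains very little of $K$. Combinatorial Banach spaces have a Banach--Stone theorem of their own. Extending work of Antunes, Beanland and Chu \cite{abc}, Brech, Ferenczi and Tcaciuc \cite{bft} showed that the isometries between the spaces of two regular families are signed permutations of the basis. Brech and Pi\~na \cite{bp} then proved that no permutation carries a regular family to a different one, so the isometric type of the space determines the family. See \cite{fa} for $p$-convexifications. In this paper we show that much of this rigidity survives under arbitrary isomorphisms, with no restriction on their distortion.

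A family $\F$ of finite subsets of $\N=\{1,2,\dots\}$ is {\em regular} if it contains the singletons, is hereditary, is compact in $2^\N$, and is {\em spreading}: $\rho(A)\in\F$ whenever $A\in\F$ and $\rho:A\to\N$ satisfies $\rho(n)\geq n$ for all $n\in A$. The space $X_\F$ is obtained by completing $c_{00}$ under
$$
\norm{x}_\F=\sup_{A\in\F}\sum_{i\in A}|x(i)|.
$$
Its unit vector basis $(e_i)$ is $1$-unconditional and shrinking. Call two regular families {\em equivalent} if their norms are equivalent on $c_{00}$, and call $\G$ {\em rigid} if every regular family $\F$ with $X_\F$ isomorphic to $X_\G$ is equivalent to $\G$. Equivalence is a combinatorial condition: the members of each family have fractional covers of bounded weight by members of the other.

Our main result, Theorem \ref{main}, is a criterion for rigidity. It applies to the Schreier families $\Sh_\alpha$ of all countable orders (Theorem \ref{schreier}). For $\alpha<\omega^2$ the sequences used at limit ordinals are arbitrary. For larger $\alpha$ we take them to be standard in the sense of Definition \ref{standard}; below $\omega^\omega$ this is the usual choice. The criterion also applies to every family of rank less than $\omega^\omega$ which is {\em doubling}, meaning that $(e_{2i})$ is equivalent to $(e_i)$. Without doubling, a family of such rank is still determined up to a dilation of $\N$ (Corollary \ref{finite}). The bound $\omega^\omega$ is optimal: Example \ref{example} gives two inequivalent doubling families of that rank with isomorphic spaces. We do not obtain a classification of all regular families.

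The closest earlier result is due to Gasparis and Leung \cite{gl}. They proved that two subsequences of the basis of a Schreier space of finite order span isomorphic spaces only if they are equivalent. In their setting the images of the basis vectors must have large coordinates. At infinite orders a basis vector may be sent to a long average, and we also allow one of the two families to be arbitrary. Rigidity cannot be deduced from uniqueness of the unconditional basis either. Indeed $X_\F$ contains a complemented copy of $c_0$, so it is isomorphic to $X_\F\oplus c_0$, while no subsequence of a Schreier basis spans $c_0$.

The proof is given in Section \ref{secIso}. To a factorization of the identity of $X_\F$ through $X_\G$ we attach one positive measure on $\N$ for each basis vector, and we compare that vector with a unit vector of $X_\G$ placed near a median of its measure. The use of square functions and the comparison with subsequences follow Casazza and Kalton \cite{ck}. Their reduction to disjoint vectors requires the absence of complemented Euclidean sublattices, which we do not assume. In its place we use an interpolation estimate (Lemma \ref{upper}) and a local version of the argument of Lindenstrauss and Pe\l czy\'nski \cite{lp} for the uniqueness of the unconditional basis of $\ell_1$ (Lemma \ref{lone}). Section \ref{secSchreier} treats the Schreier families, and Section \ref{secFinal} contains the example.

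\section{Preliminaries}

We write $A<B$ if every point of $A$ is smaller than every point of $B$. Vectors and functionals are viewed as scalar sequences, and products, powers and maxima are taken coordinatewise. For $x\geq0$ we put $x(A)=\sum_{j\in A}x(j)$. Sequences of coefficients $a=(a_i)$ are always finitely supported.

\subsection{Comparing regular families}

For a finite set $A$, let $|A|_\G$ be the norm of $\one_A=\sum_{i\in A}e_i^*$ in $X_\G^*$. If $A\neq\emptyset$, the separation theorem in $\mathbb{R}^A$ shows that $\one_A/|A|_\G$ is in the convex hull of the $\one_E$ with $E\in\G$ and $E\subseteq A$. Thus
\begin{equation}\label{cover}
\one_A=\sum_l\lambda_l\one_{E_l},\qquad E_l\in\G,\quad E_l\subseteq A,\quad \lambda_l\geq0,\quad \sum_l\lambda_l=|A|_\G .
\end{equation}
Write $\G\preceq\F$ if $\norm{\cdot}_\G\leq C\norm{\cdot}_\F$ for some $C$, or equivalently if $\sup_{A\in\G}|A|_\F<\infty$. If $\rho$ is injective and $\rho(i)\geq i$ for all $i$, spreading gives
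$$
\norm{a}_\G\leq\Norm{\sum_i a_ie_{\rho(i)}}_\G\qquad\text{and}\qquad|\rho(A)|_\G\leq|A|_\G .
$$

For a strictly increasing $\sigma:\N\to\N$, let $\G^\sigma=\{A:\sigma(A)\in\G\}$. This regular family contains $\G$, and its basis is isometrically equivalent to $(e_{\sigma(i)})$ in $X_\G$. When $\sigma(i)=di$ we denote it by $\G^{(d)}$. So $\G$ is doubling if $\G^{(2)}\preceq\G$, and then $\G^{(d)}\preceq\G$ for every $d$.

\begin{lemma}\label{doubling}
Let $\F$ and $\G$ be regular, with $\G$ doubling. If the bases of $X_\F$ and $X_\G$ are permutatively equivalent, then $\F$ and $\G$ are equivalent.
\end{lemma}

\begin{proof}
Suppose that $(e_i)$ in $X_\F$ is equivalent to $(e_{\pi(i)})$ in $X_\G$, where $\pi$ is a permutation. Choose recursively distinct integers $\varphi(k)\leq2k$ with $\pi(\varphi(k))\geq k$; at most $2(k-1)$ values are excluded at step $k$. Then
$$
\norm{a}_\G\leq\Norm{\sum_k a_ke_{\pi(\varphi(k))}}_\G\leq C\Norm{\sum_k a_ke_{\varphi(k)}}_\F\leq C\norm{a}_{\F^{(2)}}.
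$$
By symmetry $\F\preceq\G^{(2)}\preceq\G$. If $x=\sum_{k\geq1}a_ke_{2k+r}$ with $r\in\{0,1\}$, then
$$
\norm{x}_\G\leq\norm{a}_{\G^{(3)}}\leq C'\norm{a}_\G\leq CC'\norm{x}_\F .
$$
Every vector is a sum of two such vectors and a multiple of $e_1$, so $\G\preceq\F$.
\end{proof}

The family $\KK[\HH]$ consists of the unions of nonempty sets $E_1<\dots<E_k$ in $\HH$, where $k\geq0$ and $\{\min E_l:l\leq k\}\in\KK$. This operation is associative and preserves regularity (see \cite{ca}). We write $\HH^n$ for its $n$-fold iterate. The {\em greedy $\HH$-pieces} of a finite set are obtained by repeatedly removing the longest initial segment which belongs to $\HH$. By induction, the $l$-th greedy piece ends no earlier than the $l$-th piece of any decomposition into successive members of $\HH$. Hence, for regular $\KK$ and $\HH$, the minima of the greedy pieces of a member of $\KK[\HH]$ form a member of $\KK$.

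\subsection{Ranks and block sequences}

Let $\HH$ be a nonempty compact hereditary family, which need not contain all singletons. For $A\in\HH$ define
$$
\rk_\HH(A)=\sup\{\rk_\HH(A\cup\{n\})+1: A<\{n\},\ A\cup\{n\}\in\HH\},
$$
and let $\rk\HH=\rk_\HH(\emptyset)$. We use three elementary facts. The function $\rk_\HH$ does not increase when a set is enlarged. The rank of a finite union of families is the largest of their ranks. Finally, if $\rk_\HH(B)=\xi+\zeta$, then
\begin{equation}\label{section}
\{D: B<D,\ B\cup D\in\HH,\ \rk_\HH(B\cup D)\geq\xi\}
\end{equation}
is a hereditary family of rank $\zeta$.

For regular families, $\rk\KK[\HH]=\rk\HH\cdot\rk\KK$ (see \cite{ca}) and $\rk\G^\sigma=\rk\G$. The {\em order} $o(\G)$ is the ordinal $\alpha$ such that $\omega^\alpha\leq\rk\G<\omega^{\alpha+1}$. Order $0$ means that the members of $\G$ have bounded cardinality.

The next lemma is a form of the method of repeated averages \cite{amt}.

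\begin{lemma}\label{average}
Let $\A$ and $\B$ be compact hereditary families with $\rk\B<\omega^\alpha\leq\rk\A$, and let $\delta>0$. There is a probability $a$ supported on a member of $\A$ such that $a(B)<\delta$ for all $B\in\B$.
\end{lemma}

\begin{proof}
We use induction on $\alpha$. If $\alpha=0$, then $\B=\{\emptyset\}$ and $\A$ contains a singleton. Otherwise take $\beta<\alpha$ and $k\in\N$ with $\rk\B<\omega^\beta k$, and an integer $N>2k/\delta$. For $B\in\B$, let $q(B)<k$ be the largest integer with $\omega^\beta q(B)\leq\rk_\B(B)$. By \eqref{section}, the family
$$
\B_B=\{D:B<D,\ B\cup D\in\B,\ q(B\cup D)=q(B)\}
$$
is hereditary and has rank less than $\omega^\beta$.

Using \eqref{section} for $\A$ and the induction hypothesis, choose sets $A_1<\dots<A_N$ and probabilities $a_l$ on $A_l$ as follows. The set $A_1\cup\dots\cup A_l$ belongs to $\A$ and has rank at least $\omega^\beta(N-l)$. Moreover, $a_l(D)<\delta/2$ whenever $D\in\B_B$ for some $B\in\B$ contained in $A_1\cup\dots\cup A_{l-1}$.

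For $B\in\B$, the integer $q(B\cap(A_1\cup\dots\cup A_l))$ drops at each $l$ with $a_l(B)\geq\delta/2$. There are therefore fewer than $k$ such $l$, and $a=N^{-1}\sum_la_l$ is as required.
\end{proof}

\begin{definition}
An $\alpha$-grading of a regular family $\G$ is a map $r:\G\to[0,\omega^\alpha)$ such that $r(B\cup D)\leq r(B)$ whenever $B<D$ and $B\cup D\in\G$. Its layers are the families
$$
\G_B=\{D:B<D,\ B\cup D\in\G,\ r(B\cup D)=r(B)\},\qquad B\in\G .
$$
\end{definition}

\begin{lemma}\label{blocks}
Let $\F,\G$ be regular, let $o(\F)\geq\alpha$, and fix an $\alpha$-grading $r$ of $\G$. Let $(x_k)$ be a bounded block sequence in $X_\G$ such that
$$
\lim_k\sup_{D\in\G_B}|x_k|(D)=0\qquad\text{for every }B\in\G .
$$
Then $(x_k)$ does not dominate the basis of $X_\F$.
\end{lemma}

\begin{proof}
Suppose that $\norm{x_k}\leq1$ and $\norm{\sum a_kx_k}_\G\geq3\delta\norm{a}_\F$ for all $a$, where $\delta>0$. By spreading, this inequality passes to subsequences of $(x_k)$. We may thus assume that $|x_k|(D)<\delta$ whenever $D\in\G_B$ and $B\subseteq\bigcup_{l<k}\supp x_l$.

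Say that $E\in\G$ {\em detects} a finite set $A$ if $E\subseteq\bigcup_{k\in A}\supp x_k$ and $|x_k|(E)\geq\delta$ for all $k\in A$. The detected sets form a hereditary family $\B$. For $A\in\B$, let $h(A)$ be the largest value of $r$ on the finitely many sets detecting $A$. If $E$ detects $A\cup\{k\}$, where $A<\{k\}$, then $B=E\setminus\supp x_k$ detects $A$ and $E\setminus B\notin\G_B$. Hence $r(E)<r(B)$, and so $h(A\cup\{k\})<h(A)$. It follows that $\B$ is compact and $\rk\B\leq h(\emptyset)<\omega^\alpha$.

Let $a$ be given by Lemma \ref{average} for $\F$ and $\B$. Then $\norm{a}_\F=1$. For each $E\in\G$ the set $\{k:|x_k|(E)\geq\delta\}$ is in $\B$, so $\sum_ka_k|x_k|(E)\leq2\delta$. This is a contradiction.
\end{proof}

The following consequence is also known from the theory of the Szlenk index (see \cite{ca}).

\begin{corollary}\label{order}
If $X_\F$ embeds isomorphically into $X_\G$, then $o(\F)\leq o(\G)$.
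\end{corollary}

\begin{proof}
Otherwise $\rk_\G$ is an $o(\F)$-grading whose layers are all $\{\emptyset\}$. The image of the basis of $X_\F$ is weakly null, so it has a subsequence equivalent to a block sequence. This block sequence contradicts Lemma \ref{blocks}.
\end{proof}

\section{Isomorphisms between combinatorial spaces}\label{secIso}

\begin{definition}
A hereditary family $\HH$ is absorbed by a regular family $\G$ if there is a constant $C$ such that
$$
\Big|\bigcup_{k\in E}W_k\Big|_\G\leq C
$$
whenever $E\in\G$, $W_k\in\HH$ and $W_k\subseteq[k,\infty)$ for $k\in E$. The family $\G$ is absorbing if it has an $o(\G)$-grading each of whose layers is contained in an absorbed family.
\end{definition}

The sets $W_k$ may overlap. By \eqref{cover}, the inequality extends to every finite set $E$ in the form
\begin{equation}\label{absorb}
\Big|\bigcup_{k\in E}W_k\Big|_\G\leq C|E|_\G .
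\end{equation}
If $\HH$ and $\HH'$ are absorbed, so is $\{W\cup W':W\in\HH,\ W'\in\HH'\}$. The family $[\N]^{\leq1}$ is absorbed because $\G$ is spreading, and hence so is $[\N]^{\leq n}$ for each $n$.

\begin{lemma}\label{basic}
Every regular family of finite order is absorbing. If $\G$ is absorbing, then so is every $\G^\sigma$.
\end{lemma}

\begin{proof}
If $o(\G)=n<\omega$, write $\rk_\G(B)=\omega\cdot r(B)+k(B)$ with $k(B)<\omega$. Then $r$ is an $n$-grading and $\G_B\subseteq[\N]^{\leq k(B)}$. For the second statement, use the grading $B\mapsto r(\sigma(B))$ and the identity $|A|_{\G^\sigma}=|\sigma(A)|_\G$.
\end{proof}

Until the end of Proposition \ref{complemented}, we fix regular families $\F,\G$ and operators $T:X_\F\to X_\G$ and $U:X_\G\to X_\F$, of norm at most $M$, such that $UT$ is the identity. Put
$$
t_i=|Te_i|,\qquad u_i=|U^*e_i^*|,\qquad p_i=t_iu_i .
$$
Unconditionality gives $1\leq p_i(\N)\leq M^2$ and
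$$
\sum_ip_i(j)\leq\norm{T^*e_j^*}\,\norm{Ue_j}\leq M^2 .
$$
Applying Khintchine's inequality in each coordinate and averaging over signs, we also get
\begin{equation}\label{square}
\begin{split}
\Norm{\Big(\sum_i|a_i|^2t_i^2\Big)^{1/2}}_\G&\leq2M\norm{a}_\F,\\
\Norm{\Big(\sum_i|b_i|^2u_i^2\Big)^{1/2}}_{X_\G^*}&\leq2M\norm{b}_{X_\F^*}.
\end{split}
\end{equation}

Let $m(i)$ be the largest integer $m$ with $p_i([m,\infty))\geq1/2$. Then $p_i([1,m(i)])\geq1/2$ as well. Fix an integer $d\geq2M^2+1$. Since $\sum_ip_i([1,m])\leq M^2m$, we have
\begin{equation}\label{count}
\#\{i:m(i)\leq m\}\leq(d-1)m\qquad\text{for all }m .
\end{equation}
In particular $m(i)\to\infty$. The first two lemmas need no further assumption on the families.

\begin{lemma}\label{upper}
If $\tau:\N\to\N$ is injective and $\tau(i)\geq m(i)$ for all $i$, then
$$
\norm{a}_\F\leq16M^4\Norm{\sum_ia_ie_{\tau(i)}}_\G .
$$
\end{lemma}

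\begin{proof}
We may assume that $a\geq0$ is supported on some $A\in\F$, so that $\norm{a}_\F=s:=\sum a_i$. Consider
$$
v=\max_{i\in A}a_it_i\one_{[1,m(i)]},\qquad w=\sum_{i\in A}a_it_i,\qquad\psi=\Big(\sum_{i\in A}u_i^2\Big)^{1/2}.
$$
We have $\norm{w}_\G\leq Ms$, and $\norm{\psi}_{X_\G^*}\leq2M$ by \eqref{square}. In each coordinate, the Cauchy--Schwarz inequality gives $\sum_ia_ip_i\one_{[1,m(i)]}\leq(vw)^{1/2}\psi$. Summing over the coordinates,
$$
\frac s2\leq\langle v,\psi\rangle^{1/2}\langle w,\psi\rangle^{1/2}\leq(2M\norm{v}_\G)^{1/2}(2M^2s)^{1/2}.
$$
Therefore $s\leq16M^3\norm{v}_\G$.

Let $B\in\G$ be contained in $\supp v$. For $j\in B$ choose $i(j)\in A$ with $j\leq m(i(j))$ and $v(j)=a_{i(j)}t_{i(j)}(j)$, and put $A'=\{i(j):j\in B\}$. As $\tau(i(j))\geq j$, we have $\tau(A')\in\G$. Hence
$$
v(B)\leq\sum_{i\in A'}a_it_i(B)\leq M\sum_{i\in A'}a_i\leq M\Norm{\sum_ia_ie_{\tau(i)}}_\G ,
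$$
and the lemma follows.
\end{proof}

\begin{lemma}\label{lone}
Let $A$ and $W$ be finite sets, and suppose that $p_i(W)\geq c>0$ for all $i\in A$. Then $|A|_\F\leq4M^4c^{-2}|W|_\G^2$.
\end{lemma}

\begin{proof}
Put $K=|W|_\G$. For $a$ supported on $A$, let $z=(\sum|a_i|^2t_i^2)^{1/2}$. By \eqref{square}, $z(W)\leq2MK\norm{a}_\F$. Since $u_i\leq M$, we have $t_i(W)\geq c/M$ for $i\in A$. Minkowski's inequality now gives
$$
\frac cM\norm{a}_{\ell_2}\leq\Big(\sum_{i\in A}|a_i|^2t_i(W)^2\Big)^{1/2}\leq z(W)\leq2MK\norm{a}_\F .
$$
Apply this to the restriction of $Ue_j$ to $A$, whose $i$-th coordinate has modulus $u_i(j)$. We obtain $(\sum_{i\in A}u_i(j)^2)^{1/2}\leq2M^3K/c$ for every $j$. So, for any $a$ supported on $A$,
$$
c\sum_{i\in A}|a_i|\leq\sum_{j\in W}\sum_{i\in A}|a_i|t_i(j)u_i(j)\leq\frac{2M^3K}{c}\,z(W)\leq\frac{4M^4K^2}{c}\norm{a}_\F ,
$$
which is the desired bound.
\end{proof}

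\begin{lemma}\label{witness}
Suppose that $\G$ is absorbing and $o(\F)=o(\G)\geq1$. Then there are an absorbed family $\HH$, a constant $c>0$ and sets $W_i\in\HH$ such that $W_i\subseteq[m(i),\infty)$ and $p_i(W_i)\geq c$ for all $i$.
\end{lemma}

\begin{proof}
The grading has countably many layers. We can therefore find absorbed families $[\N]^{\leq1}\subseteq\HH_1\subseteq\HH_2\subseteq\cdots$ such that every layer is contained in one of them, and the union of two members of $\HH_n$ is always in $\HH_{n+1}$. The numbers
$$
\varepsilon_n(i)=\sup\{p_i(W):W\in\HH_n,\ W\subseteq[m(i),\infty)\}
$$
are positive. If the lemma fails, then $\liminf_i\varepsilon_n(i)=0$ for every $n$.

Fix $n$, let $C$ be the absorption constant of $\HH_n$, and take an integer $N>nMC$. Since $o(\G)\geq1$, some $E\in\G$ has $N$ elements. There are arbitrarily large $i$ with $m(i)\geq\max E$ and $\varepsilon_{n+N}(i)<1/8$; pick one, $i=i_n$.

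Consider pairwise disjoint sets $W\in\HH_n$ with $W\subseteq[m(i),\infty)$ and $t_i(W)\geq1/n$. There cannot be $N$ of them. Indeed, indexing them by $E$ shows that their union $Y$ would satisfy
$$
N/n\leq t_i(Y)\leq M|Y|_\G\leq MC .
$$
So the union $Z$ of a maximal collection of such sets belongs to $\HH_{n+N}$, and $p_i(Z)<1/8$. Choose a finite set $V_n\subseteq[m(i),\infty)\setminus Z$ with $p_i(V_n)\geq1/4$, and let $x_n=t_i\one_{V_n}$. Then $\norm{x_n}_\G\leq M$. By maximality, $x_n(W)<1/n$ for all $W\in\HH_n$.

As $m(i)\to\infty$, these choices can be made so that $i_1<i_2<\cdots$ and $V_1<V_2<\cdots$. For $a,b\geq0$, \eqref{square} gives
\begin{align*}
\frac14\sum_na_nb_n&\leq\Big\langle\sum_na_nx_n,\Big(\sum_nb_n^2u_{i_n}^2\Big)^{1/2}\Big\rangle\\
&\leq2M\Norm{\sum_na_nx_n}_\G\Norm{\sum_nb_ne_{i_n}^*}_{X_\F^*}.
\end{align*}
Thus $(x_n)$ dominates $(e_{i_n})$ in $X_\F$, and hence the basis of $X_\F$. This contradicts Lemma \ref{blocks}.
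\end{proof}

\begin{proposition}\label{complemented}
Let $\F$ and $\G$ be regular families of the same order, with $\G$ absorbing. Suppose that $X_\F$ is isomorphic to a complemented subspace of $X_\G$.
\begin{enumerate}[(i)]
\item There is $d$ such that $\G\preceq\F^{(d)}$.
\item If $\G$ is doubling, the basis of $X_\F$ is permutatively equivalent to a subsequence of the basis of $X_\G$.
\end{enumerate}
\end{proposition}

\begin{proof}
At order $0$ both norms are equivalent to the supremum norm. At positive order, let $(W_i)$ be given by Lemma \ref{witness}.

(i) Choose recursively distinct integers $\pi(k)\leq dk$ with $m(\pi(k))\geq k$. By \eqref{count}, at most $d(k-1)$ values are excluded at step $k$. By absorption, the numbers $|\bigcup_{k\in E}W_{\pi(k)}|_\G$, $E\in\G$, are bounded. By Lemma \ref{lone}, so are the numbers $|\pi(E)|_\F$. It remains to note that $|E|_{\F^{(d)}}=|dE|_\F\leq|\pi(E)|_\F$.

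(ii) List $\N$ so that $m(i)$ is nondecreasing along the list, and let $\nu(i)$ be the position of $i$. By \eqref{count}, $\nu(i)\leq(d-1)m(i)$. Hence $\tau(i)=m(i)+\nu(i)$ is injective and
$$
m(i)\leq\tau(i)\leq d\,m(i).
$$
By Lemma \ref{upper}, $(e_{\tau(i)})$ in $X_\G$ dominates the basis of $X_\F$. For the converse we must bound $|A|_\F$ uniformly over the sets $A$ with $\tau(A)\in\G$.

Splitting $A$ into $d$ parts, we may assume that $k(i)=\lceil\tau(i)/d\rceil$ is injective on $A$. Since $dk(i)\geq\tau(i)$, the set $k(A)$ belongs to $\G^{(d)}$. As $\G$ is doubling, $|k(A)|_\G$ is bounded independently of $A$. Since $k(i)\leq m(i)$, \eqref{absorb} then bounds $|\bigcup_{i\in A}W_i|_\G$, and Lemma \ref{lone} bounds $|A|_\F$.
\end{proof}

\begin{theorem}\label{main}
Let $\G$ be a regular family which is absorbing and doubling. For every regular family $\F$, the following are equivalent:
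\begin{enumerate}[(i)]
\item $X_\F$ and $X_\G$ are isomorphic;
\item each of $X_\F$ and $X_\G$ is isomorphic to a complemented subspace of the other;
\item the bases of $X_\F$ and $X_\G$ are permutatively equivalent;
\item $\F$ and $\G$ are equivalent.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (iv) implies (i) and (i) implies (ii). By Lemma \ref{doubling}, (iii) implies (iv).

Assume (ii). The orders agree by Corollary \ref{order}. By Proposition \ref{complemented}(ii), the basis of $X_\F$ is permutatively equivalent to that of $X_{\G^\sigma}$ for some $\sigma$. In particular, $X_\G$ is isomorphic to a complemented subspace of $X_{\G^\sigma}$. The family $\G^\sigma$ has the same order as $\G$ and is absorbing by Lemma \ref{basic}. So Proposition \ref{complemented}(i), applied in this direction, gives $\G^\sigma\preceq\G^{(d)}\preceq\G$ for some $d$. As $\G\subseteq\G^\sigma$, these two families are equivalent, and (iii) follows.
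\end{proof}

\begin{corollary}\label{finite}
Let $\F$ and $\G$ be regular families with isomorphic spaces, and suppose that $\rk\G<\omega^\omega$. Then $\F\preceq\G^{(d)}$ and $\G\preceq\F^{(d)}$ for some $d$. If $\G$ is doubling, then $\F$ and $\G$ are equivalent.
\end{corollary}

\begin{proof}
The families have the same finite order, so both are absorbing. Apply Proposition \ref{complemented}(i) in both directions, and then Theorem \ref{main}.
\end{proof}

\section{Isomorphisms of Schreier spaces}\label{secSchreier}

Let $\Sh_0=[\N]^{\leq1}$, let $\Sh=\Sh_1$ consist of $\emptyset$ and the sets $A$ with $\#A\leq\min A$, and let $\Sh_{\alpha+1}=\Sh[\Sh_\alpha]$. For a countable limit ordinal $\alpha$, fix a strictly increasing sequence of nonzero ordinals $\alpha_n\to\alpha$. A nonempty set $A$ belongs to $\Sh_\alpha$ if $A\in\Sh_{\alpha_n}$ for some $n\leq\min A$.

These families were introduced in \cite{aa}. They are regular, $\rk\Sh_\alpha=\omega^\alpha$, and for $\beta<\alpha$ all members of $\Sh_\beta$ with large enough minimum belong to $\Sh_\alpha$ (see also \cite{ca}). By induction, $\{1\}$ is the only member of $\Sh_\alpha$ containing $1$, and every set of at most $p+1$ integers greater than $1$ belongs to $\Sh_p$. Consequently
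\begin{equation}\label{include}
\text{if }\beta<\alpha,\text{ then }\Sh_\beta\subseteq\Sh_k[\Sh_\alpha]\text{ for some }k\in\N .
\end{equation}

\begin{lemma}\label{schdoubling}
For every regular family $\KK$, the family $\KK[\Sh]$ is doubling. In particular $\Sh_\alpha$ is doubling for all $\alpha\geq1$.
\end{lemma}

\begin{proof}
Suppose that $2A\in\KK[\Sh]$, and let $2A_1<\dots<2A_k$ be its greedy $\Sh$-pieces. For $l<k$ the piece $2A_l$ has exactly $\min(2A_l)$ elements, so $\min A_{l+1}\geq\min(2A_l)$. Hence $\{\min A_l:2\leq l\leq k\}\in\KK$. Each $A_l$ has at most $2\min A_l$ elements, so it is a union of two members of $\Sh$. Thus $A_1$ and $A\setminus A_1$ are each a union of two members of $\KK[\Sh]$. Finally, induction on $\alpha\geq1$ shows that $\Sh_\alpha$ has the form $\KK[\Sh]$.
\end{proof}

Absorption involves sets which need not be successive, as in the modified Schreier families of \cite{adkm}. Let $\HH^+$ consist of the sets which, for some $j$, are the union of $j$ members of $\HH$ contained in $[j,\infty)$. We have
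\begin{equation}\label{plus}
(\KK[\HH])^+\subseteq\KK^+[\HH^+].
\end{equation}
To see this, cut a union of $j$ members of $\KK[\HH]$ at the minima of all their pieces. The cut points form a member of $\KK^+$, and each resulting segment meets at most one piece of each of the $j$ sets.

\begin{definition}\label{standard}
A choice of the sequences $(\alpha_n)$ is standard if the following conditions hold for every countable limit ordinal $\alpha$, where $\lambda\geq1$ denotes a power of $\omega$:
\begin{enumerate}[(a)]
\item if $\lambda<\alpha<\lambda\omega$ and $\alpha=\lambda+\mu$, then $\alpha_n=\lambda+\mu_n$;
\item if $\alpha=\lambda\omega$, then $\alpha_n=\lambda n$;
\item if $\alpha=\omega^\gamma$ with $\gamma$ a limit ordinal, then $\Sh_{\alpha_n}[\Sh_{\alpha_n}^+]\subseteq\Sh_{\alpha_{n+1}}$.
\end{enumerate}
\end{definition}

Conditions (a) and (b) are the usual rules for Cantor normal forms, and (c) first applies at $\omega^\omega$. By induction, (a) gives $\Sh_{\lambda+\mu}=\Sh_\mu[\Sh_\lambda]$ for $\mu<\lambda\omega$. In particular $\Sh_{\lambda n}=\Sh_\lambda^n$.

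\begin{lemma}\label{growth}
Standard choices exist. For any standard choice and any $\Lambda=\omega^\gamma$, the following hold.
\begin{enumerate}[(i)]
\item $\Sh_\Lambda^+\subseteq\Sh_\Lambda^q$ for some $q\in\N$.
\item If $\gamma\geq1$, the families $\LL_n=\Sh_{\Lambda_n}$ increase with $n$, and there is $p\in\N$ with $\LL_n[\LL_m^+]\subseteq\LL_{n+pm}$ for all $n,m$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (i) and (ii) by induction on $\gamma$, using only the sequences chosen up to $\Lambda$.

Let $\gamma=0$. Let $V$ be a union of $j$ members of $\Sh$ whose minima satisfy $j\leq m_1\leq\dots\leq m_j$, and let $n_1<n_2<\cdots$ be the minima of its greedy $\Sh$-pieces. At most $m_1+\dots+m_{l-1}$ points of $V$ lie below $m_l$, whereas exactly $n_1+\dots+n_{l-1}$ lie below $n_l$. By induction $n_l\geq m_l$ whenever both are defined. Since $\#V\leq m_1+\dots+m_j$, there are at most $j$ greedy pieces. So $\Sh^+\subseteq\Sh^2$.

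Now let $\gamma\geq1$. If $\Lambda=\lambda\omega$, then $\LL_n=\Sh_\lambda^n$, and (ii) follows from \eqref{plus} and from (i) for $\lambda$. If $\gamma$ is a limit ordinal, (ii) holds with $p=1$ by condition (c).

To deduce (i), let $V$ be a union of $j\geq2$ members of $\Sh_\Lambda$ contained in $[j,\infty)$. Cut $V$ at their minima, which form a member of $\Sh$. The segment starting at $m$ belongs to $\LL_m^+\subseteq\LL_{(p+1)m}$. Its part in $[(p+1)m,\infty)$ is thus in $\Sh_\Lambda$, and the rest is a union of at most $p$ successive members of $\Sh\subseteq\Sh_\Lambda$. So the segment belongs to $\Sh_p[\Sh_\Lambda]$, and $V\in\Sh_\Lambda^{p+2}$.

For existence, we must show that (c) can be met at $\alpha=\omega^\gamma$, with $\gamma$ a limit ordinal, once the earlier sequences have been chosen. Given $\beta=\alpha_n<\alpha$, take a power $\lambda$ of $\omega$ with $\beta<\lambda<\alpha$. By \eqref{include}, \eqref{plus} and (i), $\Sh_\beta[\Sh_\beta^+]\subseteq\Sh_\lambda^k=\Sh_{\lambda k}$ for some $k$. Put $\alpha_{n+1}=\lambda k$. As $\lambda$ may be arbitrarily large below $\alpha$, the sequence can be made cofinal.
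\end{proof}

\begin{theorem}\label{schreier}
Let $1\leq\alpha<\omega_1$. If $\alpha\geq\omega^2$, assume that the defining sequences are standard. Then for every regular family $\F$, the space $X_\F$ is isomorphic to $X_{\Sh_\alpha}$ if and only if the norms $\norm{\cdot}_\F$ and $\norm{\cdot}_{\Sh_\alpha}$ are equivalent.
\end{theorem}

\begin{proof}
Finite $\alpha$ is covered by Corollary \ref{finite} and Lemma \ref{schdoubling}. Let $\alpha\geq\omega$, and suppose first that the choice is standard. By Theorem \ref{main} it suffices to show that $\Sh_\alpha$ is absorbing.

Write $\alpha=\Lambda+\mu$, where $\Lambda\geq\omega$ is a power of $\omega$ and $\mu<\alpha$. Then $\Sh_\alpha=\KK[\LL]$, with $\KK=\Sh_\mu$ and $\LL=\Sh_\Lambda$. For $B\in\Sh_\alpha$, let $r(B)$ be the rank in $\KK$ of the set of minima of the greedy $\LL$-pieces of $B$. Extending $B$ to the right can only extend this set of minima to the right, and $\rk\KK=\omega^\mu<\omega^\alpha$. So $r$ is an $\alpha$-grading. If $D\neq\emptyset$ is in the layer of $B$, then $B\cup D$ has no new piece. Thus $D$ lies in a piece which starts in $B$, and $D\in\LL_{\max B}$.

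It remains to see that each $\LL_m$ is absorbed. Let $E\in\Sh_\alpha$ and $V=\bigcup_{k\in E}W_k$, where $W_k\in\LL_m$ and $W_k\subseteq[k,\infty)$. Cut $V$ at the points of $E$. The segment corresponding to $k\in E$ lies in $[k,\infty)$ and is a union of at most $k$ members of $\LL_m$. Hence
$$
V\in\Sh_\alpha[\LL_m^+]=\KK[\LL[\LL_m^+]].
$$
By Lemma \ref{growth}(ii), there is $s=s(m)$ such that
\begin{equation}\label{shift}
\LL_n[\LL_m^+]\subseteq\LL_{n+s}\qquad\text{for all }n .
\end{equation}
A member of $\LL[\LL_m^+]$ with minimum $n$ is in $\LL_n[\LL_m^+]$, so it belongs to $\LL$ once its first $s$ points are deleted. It is therefore a union of $s+1$ members of $\LL$. It follows that $V$ is a union of $s+1$ members of $\KK[\LL]$, as required.

Finally, let $\omega\leq\alpha=\omega+\mu<\omega^2$, with arbitrary sequences. For the finitely many limit ordinals in $(\omega,\alpha]$, replace the finite terms of their sequences by $\omega$. For large $N$, this does not change the members of $\Sh_\alpha$ contained in $[N,\infty)$. The resulting family is thus equivalent to $\Sh_\alpha$ and has the same rank. By induction it has the form $\KK[\Sh_\omega]$, and the product formula for ranks gives $\rk\KK=\omega^\mu$. The families $\LL_n=\Sh_{\omega_n}$ increase, and \eqref{shift} holds with $s=2\omega_m$, by \eqref{plus} and $\Sh^+\subseteq\Sh^2$. So the argument above applies to this family.
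\end{proof}

\section{Final remarks}\label{secFinal}

Corollary \ref{finite} does not extend to rank $\omega^\omega$. The reason is that a family with infinitely many levels can reappear on the averages taken over its lowest level.

\begin{example}\label{example}
There are doubling regular families $\F$ and $\G$ of rank $\omega^\omega$ such that $X_\F$ and $X_\G$ are isomorphic, but their bases are not permutatively equivalent.
\end{example}

\begin{proof}
Put $N_0=0$ and $N_k=4^{q_k}$. We choose the integers $q_k\geq k\cdot k!$ to increase so fast that each interval $J_k=(N_{k-1},N_k]$ contains a nonempty set of squares $I_k\in\Sh$ with $\#I_k\geq2^kN_{k-1}$. Let $\ell(n)=k$ for $n\in J_k$. The function $\ell$ is nondecreasing and unbounded, $\ell(1)=1$, and $\ell(n)<n$ for $n\geq2$. Writing $\ell^j$ for its iterates, let $\RR_j$ consist of $\emptyset$ and the sets $A$ with $\#A\leq\ell^j(\min A)$. Thus $\RR_0=\Sh$. Define
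$$
\KK=\bigcup_{j\geq1}\RR_j[\cdots[\RR_1]\cdots],\qquad\F=\KK[\Sh],\qquad\G=\F^\sigma,\quad\sigma(n)=n^2 .
$$
If $\ell^j(n)=1$, every member of $\KK$ with minimum $n$ is already in the $j$-th term of the union. So $\KK$ is regular. Since each $\RR_j$ has rank $\omega$, it also follows that $\F$ and $\G$ have rank $\omega^\omega$. The family $\F$ is doubling by Lemma \ref{schdoubling}, and $\G$ is doubling because $\sigma(2n)=4\sigma(n)$. The definitions give
\begin{equation}\label{similar}
A\in\KK\iff\ell(A)\in\F\qquad\text{whenever $\ell$ is injective on }A .
\end{equation}

Define $Te_k=y_k:=\one_{I_k}/\#I_k$ and $(Ux)(k)=\sum_{j\in I_k}x(j)$, so that $UT$ is the identity. If $A\in\F$, then $\{\min I_k:k\in A\}\in\KK$ by \eqref{similar}, and so $\bigcup_{k\in A}I_k\in\F$. Hence $\norm{Ux}_\F\leq\norm{x}_\F$.

Now let $B\in\F$, with pieces $B_1<B_2<\cdots$ in $\Sh$ whose minima form a member of $\KK$. By \eqref{similar} and heredity, the set $A$ of the values $\ell(\min B_l)$ belongs to $\F$. For $k\notin A$, the set $B\cap I_k$ is empty or lies in a single piece starting before $J_k$. It then has at most $N_{k-1}$ points, and $y_k(B)\leq2^{-k}$. Therefore $\norm{Ta}_\F\leq2\norm{a}_\F$.

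The vectors $y_k$ are supported on squares, so $X_\F$ is isomorphic to a complemented subspace of $X_\G$. The converse is clear. By doubling, the even and the odd parts of each basis are equivalent to the whole basis, so each space is isomorphic to its square. Pe\l czy\'nski's decomposition method shows that $X_\F$ and $X_\G$ are isomorphic.

To compare the norms, let $q=q_k$ and
$$
x=\sum_{s=q}^{2q-1}2^{-s}\one_{[2^s,2^{s+1})} .
$$
Since $\sigma(\supp x)\in\Sh$, we have $\norm{x}_\G=q$. On the other hand, $x(B)\leq2$ for every $B\in\Sh$. A member of $\KK$ contained in $[1,N_k]$ has at most $k\,\ell(k)\,\ell^2(k)\cdots\leq k!$ points. So $\norm{x}_\F\leq2\cdot k!\leq2q/k$, and the families are not equivalent. By Lemma \ref{doubling}, their bases are not permutatively equivalent.
\end{proof}

Theorem \ref{main} shows that neither of these families is absorbing. We do not know how far absorption is from being necessary.

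\begin{question}
Is every rigid doubling family equivalent to an absorbing one? Is $\Sh_\alpha$ rigid for $\alpha\geq\omega^2$ when its defining sequences are arbitrary?
\end{question}

The isometric results of \cite{bft} also hold for the dual spaces. Our measures $p_i$ depend on having operators between the spaces themselves.

\begin{question}
If $\F$ is regular and $X_\F^*$ is isomorphic to $X_{\Sh}^*$, must $\F$ be equivalent to $\Sh$?
\end{question}

\end{document}
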